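\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\wt}{\omega{\cdot}t}
\newcommand{\ws}{\omega{\cdot}s}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\varsigma}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\md}{\mathfrak d}
\newcommand{\mh}{\mathfrak h}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mpp}{\mathfrak p}
\newcommand{\muk}{\mathfrak u}
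\newcommand{\minv}{\mathfrak M}
\newcommand{\mB}{\mathcal B}
\newcommand{\mK}{\mathcal K}
\newcommand{\mW}{\mathcal W}
\newcommand{\Cs}{C^1_\sigma}
\newcommand{\n}[1]{\|#1\|}

\begin{document}
\title[Concave-convex ODEs: three or infinitely many]
{Concave-convex nonautonomous scalar ordinary differential equations under additive inputs: three hyperbolic solutions or infinitely many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bistable scalar law may cease to be bistable when it is driven by a time-dependent input. This article determines exactly when that happens. For a coercive concave-convex law $h$ over an aperiodic minimal flow, either $x'=h(t,x)+p(t)$ has at most three hyperbolic copies of the base for every input $p$, or a single continuous input produces infinitely many attractive ones. For laws capable of bistability, the first case occurs if and only if the inequality $\kappa'/2+h_{xxx}+\kappa\,h_x\le0$ has a bounded solution $\kappa(t)$ on each bounded range of $x$. Concavity of $h_x$, the classical hypothesis, is the case $\kappa=0$. The dichotomy is deduced from a classification of all sufficiently smooth scalar laws, with any number of inflection points. As an application, the Suzuki--Kubo equation has at most three periodic solutions for every periodic field if the inverse temperature is at most $3/2$, and arbitrarily many for suitable fields otherwise.
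\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the scalar nonautonomous ordinary differential equation (ODE) $x'=h(t,x)+p(t)$, in which the law $h$ is prescribed and the input $p$ is not. The main case is that of a coercive concave-convex law: $x\mapsto h(t,x)$ is convex below a curve and concave above it. If nothing depends on time, such an equation has at most three hyperbolic equilibria. This fact underlies the usual description of bistability, hysteresis and critical transitions. We characterize the laws for which the bound survives every input, and we prove that for all the others no finite bound survives.

The known results that give the bound three rely on d-concavity, that is, on the concavity of $h_x$. They go back to Pliss~\cite{pliss} and Lloyd~\cite{lloyd} for periodic equations. J\"ager~\cite{jager} treats the analogous forced interval maps, and Due\~nas et al.~\cite{dno1,dno5} develop the corresponding nonautonomous bifurcation theory. Many models are concave-convex without being d-concave. Their study is begun by Due\~nas et al.~in~\cite{dno}, the starting point of this work. That paper gives sufficient conditions for a double saddle-node bifurcation, and announces that examples with more than three uniformly separated copies of the base can be built. It leaves open which laws allow this, and how many copies can then appear.

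Some multiplicity results are known in the periodic case. Lins Neto~\cite{lins} obtains Abel equations with any finite number of limit cycles by choosing the coefficients of the nonlinear terms. For a fixed law, Malta et al.~\cite{mst} characterize the autonomous nonlinearities whose periodic problem is a global fold, and find numerically a forced quartic with six periodic solutions. Berkolaiko and Grinfeld~\cite{bg} prove that the sinusoidally forced Suzuki--Kubo equation can have five periodic solutions at low temperature. Recently, Hu and Chen~\cite{huchen} have found seven limit cycles for a forced piecewise linear equation with three zones.

We use the skewproduct formulation. Given a minimal flow $(t,\w)\mapsto\wt$ on a compact metric space $\W$, we consider the family
\begin{equation}\label{eq:1}
 x'=\mh(\wt,x)+\mpp(\wt)\,,\quad\w\in\W\,,
\end{equation}
where $\mh$ has four continuous derivatives with respect to $x$ and $\mpp\in C(\W,\R)$. This covers periodic, quasiperiodic and general recurrent dependence on time. The role of the equilibria is played by the hyperbolic copies of the base. We isolate three sign conditions on $\mh$, which do not involve $\mpp$ and which we call \emph{barriers} of orders one, two and three. They extend monotonicity, concavity and d-concavity. Our main theorem says that they are the only mechanisms that limit multistability. If $\mh$ has a barrier, then at most three hyperbolic copies of the base pass through any interval of a certain fixed length, whatever the input. If $\mh$ has none and the flow on $\W$ is not periodic, then there is one input for which \eqref{eq:1} has infinitely many attractive hyperbolic copies of the base in a bounded region. No assumption is made on the shape of $\mh$ or on the number of ergodic measures.

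For the concave-convex laws of~\cite{dno}, only one barrier is possible. It consists in the existence, on each bounded range of $x$, of a bounded solution $\kappa$ of
\begin{equation}\label{eq:1kappa}
 \tfrac12\,\kappa'(t)+\mh_{xxx}(\wt,x)+\kappa(t)\,\mh_x(\wt,x)\le0\,.
\end{equation}
The bound then becomes global. So the largest number of hyperbolic copies of the base is three if \eqref{eq:1kappa} can be solved, and infinite if it cannot. For an autonomous law $g$, the criterion is
\begin{equation}\label{eq:1aut}
 \sup_{g'>0}\frac{g'''}{g'}\;\le\;\inf_{g'<0}\frac{g'''}{g'}\,.
\end{equation}
The inputs that we construct are continuous, but in general they are not small, and we do not claim that they are smooth on $\W$.

The paper is organized as follows. Section~\ref{sec:2} fixes the notation and proves three auxiliary lemmas. One of them constructs a substitute for an angular variable on any aperiodic minimal flow, by means of markers in the spirit of Lindenstrauss~\cite{lind}.

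Section~\ref{sec:3} defines the barriers and proves the upper bound. It combines the formulas of~\cite{lloyd} for the derivatives of the solution maps with a variant of the minimum principle for maps with negative Schwarzian derivative, due to Singer~\cite{singer}.

Section~\ref{sec:4} is the core of the paper. Choosing the input amounts to choosing one solution $\xi$. We show that, in the absence of barriers, this single function suffices to cancel the linear part of the equation around $\xi$ and to prescribe small quadratic and cubic parts, up to a bounded change of variables. The list of barriers is suggested by Lawson's description~\cite{lawson} of the maximal subsemigroups of solvable Lie groups, although his theorem is not used. Our tools are relaxed controls (see Warga~\cite{warga}), a stabilizing feedback, and averaging. The perturbation mechanism of~\cite{lins} is then run at infinitely many scales.

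Section~\ref{sec:5} contains the dichotomy for concave-convex laws. It also shows that, under \eqref{eq:1kappa}, a repulsive copy of the base belongs to a single hysteresis loop.

Section~\ref{sec:6} deals with autonomous laws. In particular, it shows that the inverse temperature $3/2$ is the exact threshold for the Suzuki--Kubo equation. This number already appears in~\cite{bg}, as a sufficient bound for the type of one local pitchfork bifurcation under sinusoidal forcing. The computation there also compensates $g'''$ with a multiple of $g'$.

\section{Basic notions and preliminary results}\label{sec:2}
\subsection{Skewproduct flows over a minimal base}\label{subsec:21}
Throughout the paper, $\sigma(t,\w)=\wt$ is a continuous minimal flow on a compact metric space $\W$. It is \emph{aperiodic} if $\W$ is neither a point nor a periodic orbit. The set of invariant probability measures is $\minv$; all of them have full support. We write $\n{\cdot}$ for the supremum norm. A map is of class $C^{0,k}$ if it is continuous together with its derivatives up to order $k$ in the state variables. We always assume that $\mh\in C^{0,4}(\W\times\R,\R)$.

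Let $\Cs$ be the set of $b\in C(\W,\R)$ for which $b'(\w):=(d/dt)\,b(\wt)|_{t=0}$ exists and is continuous. Then $\int b'\,dm=0$ for all $m\in\minv$. For $a\in C(\W,\R)$ and $T>0$, let $a_T(\w):=(1/T)\int_0^Ta(\wt)\,dt$. We have
\begin{equation}\label{eq:2cob}
 a-a_T=b'\qquad\text{for}\quad b(\w):=-\frac1T\int_0^T(T-t)\,a(\wt)\,dt\,.
\end{equation}
We say that $a$ has \emph{positive means} if $\int a\,dm>0$ for all $m\in\minv$. In this case $a_T>0$ for large $T$, so that $a=\bar a+b'$ with $\bar a>0$ and $b\in\Cs$. Consequently, for each $r\in C(\W,\R)$, each of the equations $y'=\pm a\,y+r$ has a unique solution $y\in\Cs$, which depends linearly and continuously on $r$.

Let $v(t,\w,x)$ be the solution of \eqref{eq:1} with $v(0,\w,x)=x$. A \emph{copy of the base} $\{\mb\}$ is the graph of a map $\mb\in\Cs$ with $\mb'=\mh(\cdot,\mb)+\mpp$. By minimality, two different copies of the base are strictly ordered. The copy $\{\mb\}$ is \emph{hyperbolic attractive} if $-\mh_x(\cdot,\mb)$ has positive means. Equivalently, there are $\rho,k,\gamma>0$ such that
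\begin{equation}\label{eq:2hyp}
 v_x(t,\w,x)\le k\,e^{-\gamma t}\qquad\text{for }t\ge0,\ \w\in\W\text{ and }|x-\mb(\w)|\le\rho\,.
\end{equation}
Reversing time gives the definition of \emph{hyperbolic repulsive}. A hyperbolic copy of the base persists, with its type and with a small uniform displacement, under uniformly small changes of $\mpp$. See \cite[Theorems 2.1 and 2.2]{dno}.

\begin{lema}\label{lem:2exp}
Let $\{\ma\}\ne\{\mb\}$ be copies of the base, with $\{\ma\}$ hyperbolic attractive, and let $\w\in\W$. Then the maximum of $v_x(t,\w,\cdot)$ between $\ma(\w)$ and $\mb(\w)$ tends to $\infty$ as $t\to\infty$.
\end{lema}
\begin{proof}
Assume for instance that $\ma<\mb$. The points of $[\ma(\w),\mb(\w)]$ whose solutions approach $\ma(\wt)$ form a relatively open interval $[\ma(\w),x_*)$. By \eqref{eq:2hyp}, $v(t,\w,x_*)\ge\ma(\wt)+\rho$ for $t\ge0$. Hence, for every small $\ep>0$, the average of $v_x(t,\w,\cdot)$ on $[x_*-\ep,x_*]$ has lower limit at least $\rho/\ep$.
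\end{proof}

\subsection{Clocks and averaging}
\begin{lema}\label{lem:2clock}
Let $\sigma$ be aperiodic. For all $\nu,L>0$ there exists $\theta\in\Cs$ with $\n{\theta'}\le\nu$ such that
\[
 \left|\,\int_0^t\Psi(\theta(\ws))\,ds-t\int_0^1\Psi(s)\,ds\,\right|\le\frac{10\,\n{\Psi}}{\nu}
\]
for all $\w\in\W$, $t\in[0,L]$ and continuous $1$-periodic $\Psi$. We call $\theta$ a \emph{$(\nu,L)$-clock}.
\end{lema}
\begin{proof}
Let $\ep:=\min(1,1/(5\nu))$. By aperiodicity, there is a nonempty open set $\mathcal U$ disjoint from $\mathcal U{\cdot}t$ for all $t\in[\ep,L+1]$. Take a continuous $\phi\colon\W\to[0,1]$ which vanishes on a nonempty open set and equals $1$ outside $\mathcal U$. By minimality, there is $M>0$ such that every orbit segment of length $M$ contains a zero of $\phi$. Define
\[
 \tau(\w):=\inf_{s\in\R}\big(|s|+2M\phi(\ws)\big)\le M\,.
\]
Only the times with $|s|\le M$ and $\ws\in\mathcal U$ matter. Thus $\tau$ is continuous, and
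\[
 t\mapsto\tau(\wt)=\inf\{|t-s|+2M\phi(\ws)\mid\ws\in\mathcal U\}
\]
is $1$-Lipschitz. The visits to $\mathcal U$ during $[0,L+1]$ lie in an interval of length $\ep$. On each of the at most two remaining intervals, $\tau(\wt)$ has the form $\min(c_1+t,c_2-t)$.

Let $\theta:=\nu\,\tau_\ep$, so that $\theta'(\w)=(\nu/\ep)(\tau(\w{\cdot}\ep)-\tau(\w))$. Then $[0,t]$ splits into a set of measure at most $5\ep\le1/\nu$ and at most four intervals on which $\theta'(\ws)$ is constantly $\nu$ or $-\nu$. The integral of $\Psi(\theta(\ws))-\int_0^1\Psi$ on each of these five pieces is bounded by $2\n{\Psi}/\nu$.
\end{proof}

Let $\mB=\prod_{i=1}^n[a_i,b_i]$ be a box contained in the interior of another box $\mB'$. Fix weights $d_i>0$ and the norm $|z|:=\max_i|z_i|/d_i$. A $C^1$ vector field $Z$ on $\mB$ is \emph{trapping} if, for each $i$,
\[
 Z_i>0\ \text{ if }z_i=a_i\,,\qquad Z_i<0\ \text{ if }z_i=b_i\,,\qquad
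 d_i\,\partial_iZ_i+\sum_{k\ne i}d_k\,|\partial_kZ_i|<0\ \text{ on }\mB\,.
\]
It has \emph{margin} $\mu>0$ if all these inequalities hold with a gap $\mu$. Trapping fields form an open set in $C^1(\mB)$.

A $C^{0,1}$ family of systems $z'=Z(\wt,z)$ \emph{contracts $\mB$ in time $T$} if the solutions starting in $\mB$ stay in the interior of $\mB'$ during $[0,T]$, and every time-$T$ map sends $\mB$ into its interior with a derivative of norm less than $1$. By compactness, this property is stable under small $C^1$ perturbations of the solution maps.

\begin{lema}\label{lem:2trap}
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] If a family contracts $\mB$, then some $z\in C(\W,\mB)$ has an invariant graph. If $n=1$, this graph is an attractive hyperbolic copy of the base.
\item[\rm(ii)] Let $G$ be $C^{0,1}$ on $\W\times\mB'$, and assume that all the averages $G_T(\w,\cdot)$ are trapping with margin $\mu$. There is $\ep_0>0$ such that $z'=\ep\,(G+E)(\wt,z)$ contracts $\mB$ in time $T$ whenever $0<\ep T\le\ep_0$ and $E$ is $C^{0,1}$ with $\n{E}+\n{E_z}\le\ep_0$. The number $\ep_0$ depends only on the boxes, the weights, $\mu$, bounds for $G$ and $G_z$, and a modulus of continuity of $G_z$ in $z$.
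\item[\rm(iii)] If $\int G(\w,\cdot)\,dm$ is trapping for all $m\in\minv$, then the assumption of {\rm(ii)} holds for some $T$ and $\mu$.
\end{itemize}
\end{lema}
\begin{proof}
(i) The time-$T$ graph transform is a contraction of $C(\W,\mB)$. Its fixed point $z$ takes values in the interior of $\mB$. For small $|t|$, the time-$t$ transform of $z$ is also a fixed point in $C(\W,\mB)$, and hence it equals $z$. The derivatives of the solution maps decay exponentially along this graph.

(ii) Put $s:=\ep T$. During $[0,T]$, the solutions and their derivatives with respect to the initial point change by $O(s)$. Hence the time-$T$ map is $z\mapsto z+sZ(z)$, where $Z$ is as $C^1$-close to $G_T(\w,\cdot)$ as we wish if $\ep_0$ is small. So we can assume that $Z$ is trapping and that $1+s\,\partial_iZ_i>0$. Then $z_i+sZ_i(z)$ increases with $z_i$, and the conditions on the faces show that it lies in $(a_i,b_i)$. The remaining condition says that the weighted row sums of the derivative are less than $1$.

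(iii) Suppose that $T_k\to\infty$ and that $G_{T_k}(\w_k,\cdot)$ is not trapping. A subsequence of the empirical measures converges to some $m\in\minv$. The averages then converge in $C^1(\mB)$ to $\int G\,dm$, which is a contradiction. The margin follows from the compactness of $\W$.
\end{proof}

\section{Barriers and upper bounds}\label{sec:3}
In this section the base flow may be periodic.

\begin{defi}\label{def:3}
Let $\sg\in\{-1,1\}$. The law $\mh$ has a \emph{barrier of order $1$} and sign $\sg$ if $\int\sup_{x\in\R}\big(\sg\,\mh_x(\w,x)\big)\,dm\le0$ for some $m\in\minv$. For $j\in\{1,2\}$, it has a \emph{barrier of order $j+1$} and sign $\sg$ if for every $R>0$ there exist $\w\in\W$ and a bounded $C^1$ function $q\colon\R\to\R$ with
\begin{equation}\label{eq:3bar}
 q'(t)\ge\sg\,\partial_x^{j+1}\mh(\wt,x)-j\,q(t)\,\mh_x(\wt,x)\qquad\text{for all }t\in\R\text{ and }|x|\le R\,.
\end{equation}
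\end{defi}

For $\sg=1$, the choice $q=0$ gives concavity if $j=1$ and d-concavity if $j=2$. Inequality \eqref{eq:1kappa} is \eqref{eq:3bar} for $j=2$, $\sg=1$ and $\kappa=-2q$.

\begin{lema}\label{lem:3bound}
Assume that $\mh$ has no barrier of order $1$. Then there are $R_0>0$ and $C_0\ge1$ such that the two maps $\w\mapsto\max_{|x|\le R_0}(\pm\mh_x(\w,x))$ have positive means, and every bounded solution of \eqref{eq:3bar} with $R\ge R_0$ satisfies $\n{q}\le C_0$.
\end{lema}
\begin{proof}
For each sign, the sets $\{m\in\minv\mid\int\max_{|x|\le R}(\pm\mh_x)\,dm>0\}$ are open and increase with $R$. By monotone convergence they cover the compact set $\minv$. This gives $R_0$.

Let $d^+(t)$ and $d^-(t)$ be the maximum and the minimum of $\mh_x(\wt,\cdot)$ on $[-R_0,R_0]$. Let $K$ bound $|\mh_{xx}|$ and $|\mh_{xxx}|$ on $\W\times[-R_0,R_0]$. Then $q'\ge-K-j\,d^\pm q$. Since $q$ is bounded,
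\[
 -K\int_{-\infty}^te^{-j\int_s^td^+}ds\le q(t)\le K\int_t^\infty e^{j\int_t^sd^-}ds\,.
\]
Both integrals are bounded uniformly in $t$ and $\w$.
\end{proof}

\begin{teor}\label{th:3}
Assume that $\mh$ has a barrier. Then there is $\rho>0$ such that, for every $\mpp\in C(\W,\R)$, every $\w\in\W$ and every open interval $\mathcal J$ of length $\rho$, at most three hyperbolic copies of the base for \eqref{eq:1} meet $\{\w\}\times\mathcal J$. If the barrier has order $1$, there is at most one hyperbolic copy of the base.
\end{teor}
\begin{proof}
Reversing time replaces $\mh$ by $-\mh$ and $q(t)$ by $-q(-t)$, and it changes the sign of the barrier. So we can assume that $\sg=1$.

\textsc{Step 1.} Suppose that the order is $1$, and let $\ma<\mb$ give two copies of the base. Then
\[
 0=\int\big(\log(\mb-\ma)\big)'\,dm=\int\frac1{\mb-\ma}\int_\ma^\mb\mh_x\,dx\,dm\le\int\sup_x\mh_x\,dm\le0\,.
\]
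Hence, for $m$-almost every $\w$, the map $\mh_x(\w,\cdot)$ equals its supremum on all of $[\ma(\w),\mb(\w)]$. So $\mh_x(\cdot,\ma)$ and $\mh_x(\cdot,\mb)$ have zero $m$-mean, and neither copy is hyperbolic. From now on we assume that there is no barrier of order $1$, and we take $\rho:=1/(2C_0)$.

\textsc{Step 2.} Suppose that four hyperbolic copies $\mb_1<\dots<\mb_4$ violate the statement. Take $R\ge R_0$ bounding them, and let $\w_0$ and $q$ satisfy \eqref{eq:3bar}. By minimality, the set $\mathcal S$ of times $s$ with $(\mb_4-\mb_1)(\w_0{\cdot}s)<\rho$ is unbounded from below. For $s\in\mathcal S$ and $t\ge s$, let $\phi=\phi_{s,t}$ be the map $v(t-s,\w_0{\cdot}s,\cdot)$ on $[\mb_1(\w_0{\cdot}s),\mb_4(\w_0{\cdot}s)]$. Let $S\phi:=\phi'''/\phi'-\frac32(\phi''/\phi')^2$. The variational equations give
\[
 \frac{\phi''}{\phi'}=\int_s^t\mh_{xx}\,\phi'_{s,r}\,dr\,,\qquad S\phi=\int_s^t\mh_{xxx}\,(\phi'_{s,r})^2\,dr\,,
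\]
where the derivatives of $\mh$ are evaluated along the solution. By \eqref{eq:3bar}, the derivative of $q(r)(\phi'_{s,r})^j$ with respect to $r$ is at least $(\phi'_{s,r})^j\,\partial_x^{j+1}\mh$. Therefore
\[
 \phi''/\phi'\le C_0\,(1+\phi')\ \text{ if }j=1\,,\qquad S\phi\le C_0\,(1+(\phi')^2)\ \text{ if }j=2\,.
\]

We claim that, if $c\in(0,1]$ and $\phi'\ge c$ at two points, then $\phi'\ge c/4$ between them. Consider a component of $\{\phi'<c\}$ between these points; at its ends, $\phi'=c$. If $j=1$, then $(\log\phi')'\le2C_0$ on it, and so $\phi'\ge c\,e^{-2C_0\rho}>c/4$. If $j=2$, then $w:=(\phi')^{-1/2}$ satisfies $w''=-\frac12w\,S\phi\ge-C_0\,w$ on it. Hence $\max w\le c^{-1/2}+(C_0\rho^2/8)\max w$, which gives $\max w\le2c^{-1/2}$. The claim is proved.

\textsc{Step 3.} Let $c:=\min_i\big(\min(\mb_{i+1}-\mb_i)/\max(\mb_{i+1}-\mb_i)\big)$. The Mean Value Theorem provides a point between $\mb_1$ and $\mb_2$, and another between $\mb_3$ and $\mb_4$, at which $\phi'\ge c$. Thus
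\[
 \phi'_{s,t}\ge c/4\quad\text{on }[\mb_2(\w_0{\cdot}s),\mb_3(\w_0{\cdot}s)]\quad\text{for all }s\in\mathcal S\text{ and }t\ge s\,.
\]
Letting $t\to\infty$, we see that $\{\mb_2\}$ is not attractive. If it were repulsive, Lemma~\ref{lem:2exp} in reversed time would show that the minimum of $\phi'_{s,0}$ on that interval tends to $0$ as $s\to-\infty$. This is a contradiction.
\end{proof}

\section{Infinitely many attractors in the absence of barriers}\label{sec:4}
This section proves the converse of Theorem~\ref{th:3}.

\begin{teor}\label{th:4}
Let $\sigma$ be aperiodic. The following assertions are equivalent:
\begin{itemize}[leftmargin=22pt]
\item[\rm(1)] The law $\mh$ has no barrier.
\item[\rm(2)] There is $\mpp\in C(\W,\R)$ for which \eqref{eq:1} has attractive hyperbolic copies of the base $\{\ma_k\}$, $k\ge1$, with $\ma_1>\ma_2>\cdots$, which converge uniformly to a copy of the base $\{\xi\}$.
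\end{itemize}
\end{teor}

Theorem~\ref{th:3} shows that (2) implies (1). In the rest of the section we assume that $\sigma$ is aperiodic and that (1) holds. We fix $R\ge R_0$ so large that \eqref{eq:3bar} has no bounded solution for any $j$, $\sg$ and $\w$. Every $\xi\in\Cs$ gives a copy of the base for the input $\mpp:=\xi'-\mh(\cdot,\xi)$, so our task is to choose $\xi$.

\subsection{Four relaxed controls}
We first replace the point $\xi(\w)$ by a probability distribution on $[-R,R]$. Let $\T:=\R/\Z$. For $w\in C(\W\times\T,\R)$ and $i=1,2,3$, define
\[
 F_i[w](\w):=\int_\T\partial_x^i\mh(\w,R\cos2\pi\vartheta)\,w(\w,\vartheta)\,d\vartheta\,.
\]
Let $\mW$ be the set of those $w$ which are strictly positive and satisfy $\int_\T w(\w,\vartheta)\,d\vartheta=1$ for all $\w$.

Let $a$ be a continuous function of $\vartheta$ and of a parameter in a compact set. Its average for the probability density proportional to $e^{ka}$ tends to $\max_\vartheta a$ as $k\to\infty$, uniformly in the parameter. So Lemma~\ref{lem:3bound} provides $w^+,w^-\in\mW$ such that $F_1[w^+]$ and $-F_1[w^-]$ have positive means. We put $D:=w^+-w^-$.

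\begin{prop}\label{prop:4modes}
For each $j\in\{1,2\}$ and $\sg\in\{-1,1\}$, there exist $w\in\mW$ and $\ell\in\Cs$ such that $\ell'=F_1[w]$ and $\sg\,e^{j\ell}F_{j+1}[w]$ has positive means.
\end{prop}
\begin{proof}
\textsc{Step 1.} We construct a control along a single orbit. Fix $\w_0\in\W$, and let $M(t,q)$ be the maximum for $|x|\le R$ of the right-hand side of \eqref{eq:3bar} with $\w=\w_0$. It is continuous, and globally Lipschitz in $q$. Let $q_\pm(t)$ be the bounded solution of
\begin{equation}\label{eq:4lin}
 q'=\sg\,F_{j+1}[w](\w_0{\cdot}t)-j\,q\,F_1[w](\w_0{\cdot}t)
\end{equation}
for $w=w^\pm$. Let $q_s$ solve $q'=M(t,q)$ with $q_s(s)=q_+(s)$. Since $q_+'\le M(t,q_+)$, we have $q_+(t)\le q_s(t)\le q_{r}(t)$ for $r\le s\le t$. If $q_s(t)\le q_-(t)$ held for all $s<t$, then $\lim_{s\to-\infty}q_s$ would be a bounded solution of $q'=M(t,q)$, and hence of \eqref{eq:3bar}. So, after moving $\w_0$ along its orbit, we can assume that $q_0(T)>q_-(T)$ for some $T>0$.

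Choose positive probability densities $\tilde w_t(\vartheta)$, jointly continuous on $[0,T]\times\T$, for which the right-hand side of \eqref{eq:4lin} at $(w,q)=(\tilde w_t,q_0(t))$ is uniformly close to $M(t,q_0(t))$. If the approximation is good enough, the solution $q$ of \eqref{eq:4lin} with $w=\tilde w_t$ and $q(0)=q_+(0)$ satisfies $q(T)>q_-(T)$. Put $\tilde w_t:=w^+$ for $t<0$ and $\tilde w_t:=w^-$ for $t>T$. For $\w\in\W$, define
\[
 b(\w,t):=\exp\Big(j\int_0^tF_1[\tilde w_s](\ws)\,ds\Big),\qquad
 I(\w):=\sg\int_\R b(\w,t)\,F_{j+1}[\tilde w_t](\wt)\,dt\,.
\]
The function $b$ decays exponentially as $t\to\pm\infty$, uniformly on $\W$, so that $I$ is continuous. For $\w=\w_0$, the function $\sg\,b\,F_{j+1}[\tilde w_t]$ is the derivative of $b\,q_+$ on $(-\infty,0)$, of $b\,q$ on $(0,T)$, and of $b\,q_-$ on $(T,\infty)$. Hence $I(\w_0)=b(\w_0,T)\,(q(T)-q_-(T))>0$.

\textsc{Step 2.} We superpose translates of this control. Let $I^+:=\max(I,0)$ and $k(\w,t):=I^+(\w{\cdot}(-t))\,b(\w{\cdot}(-t),t)$. Define $\ell$ and $w$ by
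\[
 e^{j\ell(\w)}:=\int_\R k(\w,t)\,dt\,,\qquad w(\w,\vartheta):=e^{-j\ell(\w)}\int_\R k(\w,t)\,\tilde w_t(\w,\vartheta)\,dt\,.
\]
The first integral is positive by minimality. So $\ell$ is continuous and $w\in\mW$. Differentiating $e^{j\ell(\w{\cdot}r)}=\int_\R I^+(\ws)\,b(\ws,r-s)\,ds$ at $r=0$ gives $\ell'=F_1[w]$. Finally, Fubini's Theorem and the invariance of $m\in\minv$ yield
\[
 \int\sg\,e^{j\ell}F_{j+1}[w]\,dm=\int I^+I\,dm>0\,.\qedhere
\]
\end{proof}

\subsection{Prescribing the Taylor coefficients along a solution}
\begin{prop}\label{prop:4real}
There exist $\delta_0,C_1>0$ with the following property. For all $u_1,u_2\in C(\W,\R)$ with $\n{u_1},\n{u_2}\le\delta_0$, there are $\xi,\ell,A_0,B_0\in\Cs$, all of norm at most $C_1$, such that
\begin{equation}\label{eq:4real}
\begin{gathered}
 \mh_x(\cdot,\xi)=\ell'\,,\\
 -\tfrac12\,e^{\ell}\,\mh_{xx}(\cdot,\xi)=A_0'+u_1\,,\qquad
 -\tfrac16\,e^{2\ell}\,\mh_{xxx}(\cdot,\xi)=B_0'+u_2\,.
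\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
We will switch slowly among the four controls of Proposition~\ref{prop:4modes}, and regulate the size of $e^\ell$ in two of them by feedback.

\textsc{Step 1. A model field.} Let $(w_i,\ell_i)$, $i=1,\dots,4$, correspond to $(j,\sg)=(1,1)$, $(1,-1)$, $(2,1)$, $(2,-1)$. By Section~\ref{subsec:21}, the maps $e^{\ell_i}F_2[w_i]$ and $e^{2\ell_i}F_3[w_i]$ differ by derivatives of elements of $\Cs$ from continuous maps $\beta_i$ and $\gamma_i$ such that, for some $K\ge1$,
\begin{equation}\label{eq:4K}
 |\beta_i|,\,|\gamma_i|\le K\,,\qquad \beta_1,\,-\beta_2,\,\gamma_3,\,-\gamma_4\ge1/K\,.
\end{equation}
Let $z=(X,Y)$ vary in $\mB_0:=[1,9K^5]\times[1/(2K),2K]$, with weights $(2K^2,1)$. All the maps below will be defined on a slightly larger rectangle in $(0,\infty)^2$. For real numbers $\bar\beta_i,\bar\gamma_i$ satisfying \eqref{eq:4K}, and for $\eta\ge0$, consider
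\[
 Z(z):=-\big(X\bar\beta_1+5K^3\bar\beta_2+Y\bar\beta_3+\bar\beta_4\,,\;\;\eta X^2\bar\gamma_1+25\,\eta K^6\bar\gamma_2+Y^2\bar\gamma_3+\bar\gamma_4\big)\,.
\]
For $\eta=0$ this field is trapping. Indeed, $|Y\bar\beta_3+\bar\beta_4|\le3K^2$, so that $Z_1\ge K^2$ if $X=1$ and $Z_1\le-K^4$ if $X=9K^5$. Also, $Z_2\ge3/(4K)$ if $Y=1/(2K)$ and $Z_2\le-3K$ if $Y=2K$. The two weighted row sums are $-2K^2\bar\beta_1+|\bar\beta_3|\le-K$ and $-2Y\bar\gamma_3\le-1/K^2$. We fix $\eta>0$ such that all these fields are still trapping, with a common margin. Putting
\[
 (r_1,\dots,r_4):=(\eta X,\,5\eta K^3,\,Y,\,1)\,,\qquad(\alpha_1,\dots,\alpha_4):=\frac{(1,1,\eta,\eta)}{2+2\eta}\,,
\]
we have
\begin{equation}\label{eq:4model}
 -\sum_{i=1}^4\alpha_i\,(r_i\bar\beta_i,\,r_i^2\bar\gamma_i)=\frac{\eta}{2+2\eta}\,Z(z)\,.
\end{equation}

\textsc{Step 2. Slow switching.} Take $\delta>0$. By mollifying the indicator functions of four arcs, we get smooth maps $\Xi_1,\dots,\Xi_4\colon\T\to[0,1]$ with sum $1$ and $\int\Xi_i=\alpha_i$. We can do this so that some continuous $\Xi_0\colon\T\to[0,1]$ with $\int\Xi_0\le\delta$ equals $1$ wherever one of them is not in $\{0,1\}$. Let $\theta$ be a $(\nu,\nu^{-2})$-clock with small $\nu$, and let $\chi_i:=\Xi_i\circ\theta$. Then $\int\chi_i\,dm=\int\Xi_i+O(\nu)$ uniformly in $m\in\minv$, and $\n{\chi_i'}=O(\nu)$ for $i\ge1$. In this step the constants in $O(\nu)$ may depend on $\delta$, and sums run over $i=1,\dots,4$.

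Since $F_1[D]$ has positive means, for each fixed $z$ there is a unique $\varrho_z\in\Cs$ with
\[
 \varrho_z'=-F_1[D]\,\varrho_z-\sum\chi_i'\,(\ell_i+\log r_i)\,.
\]
It is affine in $(\log X,\log Y)$, with coefficients of size $O(\nu)$. Define
\[
 \ell_z:=\sum\chi_i\,(\ell_i+\log r_i)+\varrho_z\,,\qquad w_z:=\sum\chi_i\,w_i-\varrho_z\,D\,.
\]
If $\nu$ is small, then $w_z\in\mW$. By construction,
\begin{equation}\label{eq:4exact}
 \ell_z'=F_1[w_z]\qquad\text{for each fixed }z\,.
\end{equation}
Let $H(\w,z):=-\big(e^{\ell_z}F_2[w_z],\,e^{2\ell_z}F_3[w_z]\big)(\w)$. In the norm of $C^1(\mB_0)$,
\[
 H=-\sum\chi_i\,\big(r_i\,e^{\ell_i}F_2[w_i],\;r_i^2\,e^{2\ell_i}F_3[w_i]\big)+O(\nu)+O(\chi_0)\,,
\]
where the constant in the last term is independent of $\delta$ and $\nu$. For a fixed $b\in\Cs$ we have $\int\chi_i\,b'\,dm=-\int\chi_i'\,b\,dm=O(\nu)$. Therefore $\int H\,dm$ differs by $O(\nu)+O(\delta)$ from the field \eqref{eq:4model} with
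\[
 \bar\beta_i:=\frac{\int\chi_i\,\beta_i\,dm}{\int\chi_i\,dm}\,,\qquad\bar\gamma_i:=\frac{\int\chi_i\,\gamma_i\,dm}{\int\chi_i\,dm}\,.
\]
These numbers satisfy \eqref{eq:4K}. We fix first $\delta$ and then $\nu$ so that the fields $\int H\,dm$, $m\in\minv$, are trapping on $\mB_0$ with a common margin.

\textsc{Step 3. Feedback.} We add a variable $U$, put $\mB:=[-1,1]\times\mB_0$, and write $\ell:=\ell_z+U$. Given maps $a_1,a_2,a_3$ of $(\w,U,z)$, consider the family of systems
\begin{equation}\label{eq:4loop}
\begin{split}
 z'&=-\ep\,\big(e^{\ell}a_2+2u_1\,,\;e^{2\ell}a_3+6u_2\big)\,,\\
 U'&=a_1-F_1[w_z]-\partial_z\ell_z\cdot z'\,,
\end{split}
\end{equation}
with all coefficients evaluated at $\wt$. By \eqref{eq:4exact}, the derivative of $\ell$ along any solution is $a_1$.

For the moment we take $u_1=u_2=0$ and $a_i:=F_i[w_{U,z}]$, where $w_{U,z}:=w_z-\ep\,\Gamma\,U D$ and $\Gamma>0$. As $\ep\to0$, the right-hand side of \eqref{eq:4loop} is $\ep\,(G+O(\ep))$ in the $C^1$ norm. Here the $z$-component and the $U$-component of $G$ are, respectively,
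\[
 \tilde H:=(e^UH_1,\,e^{2U}H_2)\qquad\text{and}\qquad-\Gamma\,F_1[D]\,U-\partial_z\ell_z\cdot\tilde H\,.
\]
By Step 2, the trapping conditions for the components $X$ and $Y$ of $\int G\,dm$ hold for all $m\in\minv$ if we give $U$ a small enough weight. Since $\min_{m\in\minv}\int F_1[D]\,dm>0$, those for the component $U$ then hold if $\Gamma$ is large. By Lemma~\ref{lem:2trap}(ii) and (iii), we can fix $T$ and $\ep>0$ such that $w_{U,z}\in\mW$ and \eqref{eq:4loop} contracts $\mB$ in time $T$.

\textsc{Step 4. From distributions to points.} Define $\Theta=\Theta(\w,U,z,s)\in\R$ by $\int_0^\Theta w_{U,z}(\w,\vartheta)\,d\vartheta=s$, and let $\zeta:=R\cos2\pi\Theta$. The map $\zeta$ is continuous, is $1$-periodic in $s$, and has continuous derivatives with respect to $(U,z,s)$. A change of variable shows that
\[
 \bar a_i(\w,U,z):=\int_0^1\partial_x^i\mh(\w,\zeta(\w,U,z,s))\,ds
\]
equals $F_i[w_{U,z}](\w)$. Now replace $\zeta(\w,\cdot)$ by its average over a short segment of the orbit of $\w$. The new $\zeta$ also has a continuous derivative along the base orbits. Since $\mh$ is $C^{0,4}$, the maps $\bar a_i$ change arbitrarily little in the $C^1$ norm. So \eqref{eq:4loop} with $a_i=\bar a_i$ still contracts $\mB$ in time $T$.

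Let $\hat\theta$ be a $(\hat\nu,T)$-clock with large $\hat\nu$, and take
\begin{equation}\label{eq:4true}
 a_i(\w,U,z):=\partial_x^i\mh\big(\w,\zeta(\w,U,z,\hat\theta(\w))\big)\,.
\end{equation}
The right-hand side of \eqref{eq:4loop} is affine in $(a_1,a_2,a_3)$. Hence its values for \eqref{eq:4true} and for $\bar a_i$ differ by $\Delta(\w,U,z,\hat\theta(\w))$, where $\Delta$ does not depend on the clock. Moreover, $\Delta$ and its derivatives with respect to $(U,z)$ are continuous, and they are $1$-periodic with zero average in the last variable.

Split $[0,T]$ into short intervals, freeze $(\w,U,z)$ on each of them, and apply Lemma~\ref{lem:2clock}. This shows that the integrals of $\Delta$ and of those derivatives over $[0,t]$, along the solutions of the system with $a_i=\bar a_i$, tend to $0$ as $\hat\nu\to\infty$. The convergence is uniform in $t\in[0,T]$ and in the initial point in $\W\times\mB$. Gronwall's Lemma, applied first to the system and then to its variational equation, shows that the solution maps converge in $C^1(\mB)$, uniformly on $[0,T]\times\W$. We fix $\hat\theta$ so that \eqref{eq:4loop} with \eqref{eq:4true} contracts $\mB$ in time $T$. This remains true if $\n{u_1},\n{u_2}\le\delta_0$, for a small $\delta_0>0$.

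For such $u_1$ and $u_2$, Lemma~\ref{lem:2trap}(i) provides a continuous map $(U,z)=(U,X,Y)\colon\W\to\mB$ with invariant graph. Its components belong to $\Cs$. Define
\[
 \xi(\w):=\zeta(\w,U(\w),z(\w),\hat\theta(\w))\,,\qquad\ell(\w):=\ell_{z(\w)}(\w)+U(\w)\,,
\]
and $A_0:=X/(2\ep)$, $B_0:=Y/(6\ep)$. These four maps belong to $\Cs$ and are bounded independently of $u_1$ and $u_2$. Finally, \eqref{eq:4loop} gives \eqref{eq:4real}.
\end{proof}

\subsection{An attractor at each of infinitely many scales}
\begin{proof}[Proof of Theorem \ref{th:4}]
\textsc{Step 1.} Given $u_1,u_2$ as in Proposition~\ref{prop:4real}, we take $\mpp:=\xi'-\mh(\cdot,\xi)$ and write $x=\xi+e^\ell/y$ with $y\ge1$. By Taylor's formula and \eqref{eq:4real}, the family \eqref{eq:1} becomes
\begin{equation}\label{eq:4y}
 y'=P(\wt,y)\,,\qquad P=A_0'+u_1+\frac{B_0'+u_2}{y}+E\,.
\end{equation}
Here $E=O(y^{-2})$, $E_y=O(y^{-3})$, $P=O(1)$ and $P_y=O(y^{-2})$, with constants independent of $u_1$ and $u_2$.

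\textsc{Step 2.} Let $\Psi(s):=2\cos4\pi s-\cos2\pi s$. For $W>1$ and $r:=W-\sqrt{W^2-1}$, the Fourier expansion of the Poisson kernel gives
\[
 \Phi(W):=\int_0^1\frac{\Psi(s)}{W-\cos2\pi s}\,ds=\frac{r\,(2r-1)}{\sqrt{W^2-1}}\,.
\]
Thus $\Phi(5/4)=0$ and $\Phi'(5/4)<0$. So $\Phi$ is trapping on a small interval $\mB$ around $5/4$, contained in the interior of $\mB':=[9/8,2]$.

Let $\theta$ be a $(\nu,T)$-clock with $T=J/\nu$, and define
\[
 \psi:=\Psi\circ\theta-(\Psi\circ\theta)_T\,,\qquad G(\w,W):=\frac{\psi(\w)}{W-\cos2\pi\theta(\w)}\,.
\]
Then $\n{\psi}\le6$, and $\psi$ is the derivative of an element of $\Cs$ by \eqref{eq:2cob}. Lemma~\ref{lem:2clock} shows that $\n{\psi-\Psi\circ\theta}\le30/J$, and that $G_T(\w,\cdot)=\Phi+O(1/J)$ in $C^1(\mB)$ with an absolute constant. We fix $J$ so that these averages are trapping with a fixed margin. The maps $G$, $G_W$ and $G_{WW}$ have absolute bounds on $\mB'$. Hence Lemma~\ref{lem:2trap}(ii) applies with an $\ep_0$ which is independent of $\nu$ and of the clock.

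\textsc{Step 3.} Put $L_0:=1$ and $\delta_1:=\min(1,\delta_0)/20$. At stage $k\ge1$ we choose a large number $L_k>64L_{k-1}$, as specified below. We let $\theta_k,\psi_k,G_k$ be as in Step 2 for $\nu_k:=\delta_k/L_k$ and $T_k:=J/\nu_k$. We then set
\[
 A_k:=-L_k\cos2\pi\theta_k\,,\qquad B_k\in\Cs\ \text{ with }B_k'=\delta_k\psi_k\,,\qquad\delta_{k+1}:=\delta_k/L_k^2\,.
\]
We have $\n{A_k'},\n{B_k'}\le7\delta_k$. Therefore $u_1:=\sum_{k\ge1}A_k'$ and $u_2:=\sum_{k\ge1}B_k'$ are continuous and have norm at most $\delta_0$. They determine the input.

Fix $k$, and let $A:=\sum_{i=0}^{k-1}A_i$ and $B:=\sum_{i=0}^{k-1}B_i$. The maps $A_0$ and $B_0$ depend on all the stages, but their bound $C_1$ does not. So all the constants in the following estimates are known before $L_k$ is chosen. Introduce the variable $W$ by
\[
 L_kW=y-A-A_k-B/y\,.
\]
If $L_k$ is large, each $W\in\mB'$ corresponds to a unique $y\in[L_k/16,4L_k]$, and
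\[
 y=L_k\,(W-\cos2\pi\theta_k)+O(1)\,,\qquad\partial y/\partial W=L_k\,(1+O(L_k^{-2}))\,.
\]
From \eqref{eq:4y} we get
\[
 L_kW'=\frac{\delta_k\psi_k}{y}+\sum_{i>k}\Big(A_i'+\frac{B_i'}{y}\Big)+E+\frac{B\,P}{y^2}\,.
\]
Since $\sum_{i>k}\delta_i\le L_k^{-2}$, the last three terms are $O(L_k^{-2})$ in $C^1(\mB')$. In the same norm, the first one is $\delta_kL_k^{-1}G_k+O(L_k^{-2})$. Hence
\[
 W'=\ep_k\Big(G_k(\wt,W)+O\big(\delta_k^{-1}L_k^{-1}\big)\Big)\,,\qquad\ep_k:=\delta_kL_k^{-2}\,,\quad\ep_kT_k=J/L_k\,.
\]
We choose $L_k$ so large that the above estimates hold, and that both $J/L_k$ and the $C^1$ norm of the error are at most $\ep_0$. Lemma~\ref{lem:2trap} then provides an attractive hyperbolic copy of the base with $W\in\mB$.

The change of variables is a diffeomorphism on each fiber, with derivative bounded and bounded away from $0$. So we obtain an attractive hyperbolic copy $\{\ma_k\}$ for \eqref{eq:1}, with
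\[
 e^\ell/(4L_k)\le\ma_k-\xi\le16\,e^\ell/L_k\,.
\]
Since $L_{k+1}>64L_k$, the sequence $(\ma_k)$ decreases strictly and converges uniformly to $\xi$.
\end{proof}

\begin{nota}\label{rm:4}
Replace the input just constructed by $\mpp+\lb$. Each $\{\ma_k\}$ persists for small $|\lb|$, but the parameter values at which these attractors are lost accumulate at $0$ from both sides. To see this, let $\lb\mapsto\ma^\lb$ be a continuous branch of copies of the base with $\ma^0=\ma_k$ and $k\ge2$. For $\lb\ne0$, solutions cross $\xi$ and $\ma_{k-1}$ transversally and in only one direction. By minimality, the branch cannot meet them, so that $\xi<\ma^\lb<\ma_{k-1}$. At a maximum point of $z:=e^{-\ell}(\ma^\lb-\xi)$ we have $0=z'=\lb\,e^{-\ell}+O(z^2)$. Hence $|\lb|=O(L_{k-1}^{-2})$ on the whole branch.
\end{nota}

\section{The concave-convex dichotomy}\label{sec:5}
We now study the parametric family
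\begin{equation}\label{eq:5}
 x'=\mh(\wt,x)+\mpp(\wt)+\lb\,,\quad\w\in\W\,,
\end{equation}
with solutions $v_\lb(t,\w,x)$, under the following hypotheses:
\begin{enumerate}[leftmargin=25pt,label=\textbf{b\arabic*}]
\item\label{b1} there is $\mb\in C(\W,\R)$ such that $\mh(\w,\cdot)$ is convex on $(-\infty,\mb(\w)]$ and concave on $[\mb(\w),\infty)$ for all $\w\in\W$,
\item\label{b2} $\lim_{x\to\pm\infty}\mh(\w,x)=\mp\infty$ uniformly on $\W$,
\item\label{b3} $\md:=\mh_x(\cdot,\mb)$ has positive means.
\end{enumerate}
Over a minimal base, these follow from conditions \textbf{cc1}--\textbf{cc6} of~\cite{dno}, with $\mb=0$. If \ref{b1} holds and \ref{b3} fails, there is a barrier of order $1$, and no input gives more than one hyperbolic copy of the base. So \ref{b3} only excludes laws which are never bistable.

\begin{lema}\label{lem:5only}
Assume \ref{b1}--\ref{b3}. Then any barrier of $\mh$ has order $3$ and sign $1$.
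\end{lema}
\begin{proof}
By \ref{b1} and \ref{b2}, there are $R_1>\n{\mb}$ and $\delta>0$ such that $\mh_x\le-\delta$ for $|x|\ge R_1$. Together with \ref{b3}, this excludes order $1$.

Let $q$ be a bounded solution of \eqref{eq:3bar}, with $R>R_1$ and $(j,\sg)\ne(2,1)$. We have $\mh_{xx}(\cdot,\mb)=0$ and $\mh_{xxx}(\cdot,\mb)\le0$. So evaluating at $x=\mb(\wt)$ gives $q'\ge-j\,\md(\wt)\,q$. Thus $q(t)\exp(j\int_0^t\md(\ws)\,ds)$ is nondecreasing. It tends to $0$ as $t\to-\infty$, and hence $q\ge0$.

If $j=1$, evaluating at $x=-\sg R_1$ gives $q'\ge\delta q$, so that $q=0$. Then $\sg\,\mh_{xx}\le0$ on $\W\times[-R_1,R_1]$. This yields $\md\le\mh_x(\cdot,-\sg R_1)<0$, which contradicts \ref{b3}.

Let $(j,\sg)=(2,-1)$. We average \eqref{eq:3bar} over $x\in[R_1,R]$ and use $\mh_{xx}(\cdot,R)\le0$. This gives $q'\ge2\delta q-C/(R-R_1)$, with $C:=\n{\mh_{xx}(\cdot,R_1)}$. Since $q$ is bounded, $0\le q\le C/(2\delta(R-R_1))$. Now fix $x$ and $t>0$, and integrate \eqref{eq:3bar} over intervals of length $t$. Using that all orbits are dense and letting $R\to\infty$, we get $\int_0^t\mh_{xxx}(\ws,x)\,ds\ge0$ for all $\w\in\W$. So $\mh_x(\w,\cdot)$ is convex, and again $\md\le-\delta$.
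\end{proof}

The next estimate turns the local bound of Theorem~\ref{th:3} into a global one.

\begin{prop}\label{prop:5two}
Assume \ref{b1}, and that $\mh$ has a barrier of order $3$ and sign $1$. For each $R>0$ there is $C_R>0$ such that
\[
 (v_{\lb_1})_x(t,\w,x_1)\;(v_{\lb_2})_x(t,\w,x_2)\le\frac{C_R}{(x_2-x_1)^2}
\]
whenever $\lb_1\le\lb_2$, $x_1<x_2$, $t\ge0$, and both solutions stay in $[-R,R]$ during $[0,t]$.
\end{prop}
\begin{proof}
Let $s_\kappa(d):=(2/\sqrt\kappa)\sin(\sqrt\kappa\,d/2)$, which is entire in $\kappa$. For $\kappa\in\R$ and $d>0$, define
\[
 V(\kappa,d):=\begin{cases}2\log s_\kappa(d)&\text{if }\kappa\,d^2\le\pi^2,\\ \log(4/\kappa)&\text{if }\kappa\,d^2\ge\pi^2.\end{cases}
\]
This function is $C^1$, and $V_d\ge0$. Suppose that a $C^2$ function $f$ on an interval is nondecreasing to the left of a point $b$ of the interval and nonincreasing to its right, and that $f''+\kappa f\le M$. We claim that, for $x<y$ in the interval and $d:=y-x$,
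\begin{equation}\label{eq:5two}
 f(x)+f(y)\le V_d(\kappa,d)\int_x^yf(r)\,dr-2M\,V_\kappa(\kappa,d)\,.
\end{equation}

If $\kappa d^2\le\pi^2$, let $G(r):=s_\kappa(r-x)\,s_\kappa(y-r)/s_\kappa(d)$. This function is nonnegative on $[x,y]$, vanishes at both ends, and satisfies
\[
 G'(x)=-G'(y)=1\,,\qquad G''+\kappa\,G=-V_d\,,\qquad\int_x^yG=-2V_\kappa\,.
\]
For $\kappa=c^2>0$, these identities follow from
\[
 G(r)=\frac{\cos(c\,(r-\frac{x+y}2))-\cos\frac{cd}2}{c\,\sin\frac{cd}2}\,,\quad V_d=c\cot\frac{cd}2\,,\quad V_\kappa=\frac d{2c}\cot\frac{cd}2-\frac1{c^2}\,,
\]
and they extend analytically to $\kappa\le0$. Integrating $G\,(f''+\kappa f)\le MG$ by parts gives \eqref{eq:5two}.

If $\kappa d^2>\pi^2$, let $d_0:=\pi/\sqrt\kappa<d$. The previous case shows that $f(r)+f(r+d_0)\le2M/\kappa$, and this is the right-hand side of \eqref{eq:5two}. If $x+d_0\ge b$, then $f(x)+f(y)\le f(x)+f(x+d_0)$. Otherwise, $f(x)+f(y)\le f(b-d_0)+f(b)$. The claim is proved.

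We can assume that $R\ge\n{\mb}$. Let $\w_0$ and a bounded $\kappa(t)$ satisfy \eqref{eq:1kappa} for $|x|\le R+1$. Let $x(t)<y(t)$ be solutions in this range for the point $\w_0$ and the parameters $\lb_1\le\lb_2$. Their difference $d$ satisfies $d'\ge\int_x^y\mh_x$. So \eqref{eq:5two}, with $f=\mh_x(\w_0{\cdot}t,\cdot)$ and $M=-\kappa'(t)/2$, yields
\[
 \mh_x(\w_0{\cdot}t,x(t))+\mh_x(\w_0{\cdot}t,y(t))\le\frac{d}{dt}\,V(\kappa(t),d(t))\,.
\]
The quotient $e^V/d^2$ lies between two positive constants when $\kappa$ and $d$ are bounded. Integrating, we get the statement for all $\w$ in the orbit of $\w_0$. It extends to $\W$ by density and continuous dependence.
\end{proof}

\begin{teor}\label{th:5}
Assume \ref{b1}--\ref{b3}. Suppose first that, for every $R>0$, inequality \eqref{eq:1kappa} holds on $\R\times[-R,R]$ for some $\w\in\W$ and some bounded $C^1$ function $\kappa$. Then,
\begin{itemize}[leftmargin=22pt]
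\item[\rm(i)] for every $\mpp\in C(\W,\R)$, the family \eqref{eq:1} has at most two attractive and at most one repulsive hyperbolic copies of the base. For some $\mpp$ it has three.
\item[\rm(ii)] Let \eqref{eq:1} have a repulsive hyperbolic copy $\{\mm\}$. For each $\lb\ge0$ (resp.~$\lb\le0$), the family \eqref{eq:5} has an attractive hyperbolic copy $\{\muk_\lb\}$ above $\{\mm\}$ (resp.~$\{\ml_\lb\}$ below $\{\mm\}$), which attracts all the solutions starting above (resp.~below) $\{\mm\}$.
\item[\rm(iii)] In the situation of {\rm(ii)}, there are real numbers $\lb_-<0<\lb^+$ such that each equation \eqref{eq:5} has two uniformly separated bounded solutions if $\lb\in[\lb_-,\lb^+]$, while its only bounded solution is given by $\muk_\lb$ if $\lb>\lb^+$ and by $\ml_\lb$ if $\lb<\lb_-$.
\end{itemize}
Suppose instead that the condition on \eqref{eq:1kappa} fails and that $\sigma$ is aperiodic. Then,
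\begin{itemize}[leftmargin=22pt]
\item[\rm(iv)] there is $\mpp\in C(\W,\R)$ for which \eqref{eq:1} has infinitely many attractive hyperbolic copies of the base. The values of $\lb$ at which they are lost accumulate at $0$ from both sides.
\end{itemize}
\end{teor}
\begin{proof}
(ii) We treat $\lb\ge0$; the other case is symmetric. Write $\mh_x(\cdot,\mm)=\bar a+b'$ with $\bar a>0$, and let $z:=e^{-b}(x-\mm)$. Then $z'=\bar a\,z+O(z^2)+\lb\,e^{-b}$. So there are $c,\ep>0$ such that
\begin{equation}\label{eq:5z}
 z'\ge c\,(z+\lb)\qquad\text{if }0\le z\le\ep\,.
\end{equation}
By this and \ref{b2}, for large $R$ the set $\mK:=\{z\ge\ep,\ x\le R\}$ is forward invariant and absorbs every solution which starts above $\{\mm\}$. We apply Proposition~\ref{prop:5two} with $\lb_1=0$, $x_1=\mm(\w)$ and $\lb_2=\lb$. It shows that $(v_\lb)_x(t,\w,x)$ decays exponentially, uniformly for $(\w,x)\in\mK$. As in Lemma~\ref{lem:2trap}(i), $\mK$ contains an attractive hyperbolic copy $\{\muk_\lb\}$. It attracts all of $\mK$, and it contains every entire orbit which lies in $\mK$.

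(i) Two repulsive copies would contradict Proposition~\ref{prop:5two} as $t\to\infty$. Suppose that $\ma_1<\ma_2<\ma_3$ give attractive ones, and fix $\w$. Lemma~\ref{lem:2exp} provides points $x_i(t)\in[\ma_i(\w),\ma_{i+1}(\w)]$, $i=1,2$, with $v_x(t,\w,x_i(t))\to\infty$. By \eqref{eq:2hyp}, for large $t$ they stay outside a fixed neighborhood of $\ma_2(\w)$. This again contradicts Proposition~\ref{prop:5two}.

Now let $\xi:=\mb_T\in\Cs$ with small $T$, and let $\mpp:=\xi'-\mh(\cdot,\xi)$. By \ref{b3}, $\{\xi\}$ is hyperbolic repulsive. By (ii), there are then three hyperbolic copies.

(iii) Let $\Lambda$ be the set of $\lb\ge0$ for which \eqref{eq:5} has a nonempty compact invariant set in $\{x\le\mm(\w)\}$. By \ref{b2}, these sets are bounded locally uniformly in $\lb$, so that $\Lambda$ is closed. It is bounded, since $\mh+\mpp+\lb\ge1$ on $\{x\le\mm(\w)\}$ for large $\lb$. It contains all small $\lb\ge0$, since $\{\ml_0\}$ persists. It is an interval: if we decrease $\lb$, a solution starting in such a set remains below $\{\mm\}$, and we can take its omega-limit set. Hence $\Lambda=[0,\lb^+]$ with $\lb^+>0$.

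For $\lb\in\Lambda$, the compact invariant set projects onto $\W$ and is uniformly separated from $\{\muk_\lb\}$. Let $\lb>\lb^+$, and suppose that a bounded solution has $z<\ep$ at some time. By \eqref{eq:5z}, it has $z\le0$ on a negative half-line, and its alpha-limit set contradicts $\lb\notin\Lambda$. So every bounded solution lies in $\mK$, and hence in $\{\muk_\lb\}$. The case $\lb\le0$ is symmetric.

(iv) By Lemma~\ref{lem:5only}, $\mh$ has no barrier. We apply Theorem~\ref{th:4} and Remark~\ref{rm:4}.
\end{proof}

\section{Autonomous laws and a mean-field model}\label{sec:6}
\subsection{Periodic and quasiperiodic inputs}
Let $g\in C^4(\R,\R)$, and consider
\begin{equation}\label{eq:6}
 x'=g(x)+p(t)\,.
\end{equation}
If $p$ is periodic, a \emph{limit cycle} is a solution given by an isolated fixed point of the period map.

\begin{teor}\label{th:6}
\begin{itemize}[leftmargin=22pt]
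\item[\rm(i)] Assume that, for some $\kappa\in\R$, one of the functions
\begin{equation}\label{eq:6list}
 g'\,,\qquad g''+\kappa\,g'\,,\qquad g'''+\kappa\,g'
\end{equation}
does not change sign. Then there is $\rho>0$ such that, for every continuous periodic $p$, at most three limit cycles of \eqref{eq:6} start in any open interval of length $\rho$.
\item[\rm(ii)] Assume the contrary. Then, for each irrational $\alpha$, there is a continuous quasiperiodic $p$ with frequencies $(1,\alpha)$ for which \eqref{eq:6} has infinitely many attractive hyperbolic quasiperiodic solutions. Moreover, there is $C>0$ such that, for each $n$, some periodic trigonometric polynomial $p$ with $\n{p}\le C$ gives at least $n$ attractive hyperbolic limit cycles.
\item[\rm(iii)] If $g$ satisfies \ref{b1}--\ref{b3}, then the assumption of {\rm(i)} is equivalent to $g'''+\kappa g'\le0$ for some $\kappa\in\R$, and also to \eqref{eq:1aut}. In that case there are at most three limit cycles in total.
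\end{itemize}
\end{teor}
\begin{proof}
We first check that, over any base, $g$ has a barrier if and only if the assumption of (i) holds. A barrier of order $1$ means that $g'$ does not change sign. A sign for one of the other two functions gives a constant solution of \eqref{eq:3bar}. Conversely, suppose that there is a barrier of order $2$ or $3$ and none of order $1$. A bounded $C^1$ function $q$ has $q'(t_k)\to0$ along some sequence. So, by Lemma~\ref{lem:3bound}, \eqref{eq:3bar} has a constant solution in $[-C_0,C_0]$ for each large $R$. A limit of these constants works for all $x\in\R$.

(i) We take as base the circle whose length is the period of $p$. Theorem~\ref{th:3} bounds the hyperbolic limit cycles. To include the others, we replace $p$ by $p+\lb$. The period map has positive derivative with respect to $\lb$. So, near a limit cycle, its fixed points form a $C^1$ curve $\lb=\Lambda(x)$, and they are hyperbolic exactly where $\Lambda'\ne0$. Given $n$ isolated zeros of $\Lambda$, this function has one and the same sign on at least $n$ of their $2n$ small one-sided neighborhoods. By Sard's Theorem, there is a small regular value with that sign. It gives $n$ hyperbolic limit cycles close to the original ones.

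(ii) For the first assertion we apply Theorem~\ref{th:4} to the linear flow with frequencies $(1,\alpha)$ on $\T^2$. For the second we apply it to the translation flow on the dyadic solenoid $\varprojlim\R/2^k\Z$, which is minimal and aperiodic. The real linear combinations of characters are dense in $C(\W,\R)$, and along the orbits they are periodic trigonometric polynomials. The copies $\{\ma_1\},\dots,\{\ma_n\}$ persist if we replace $\mpp$ by a close enough combination. They give almost periodic solutions of a periodic scalar equation. The values of such a solution at the multiples of the period form a monotone almost periodic sequence, so the solution is periodic. We can take $C:=\n{\mpp}+1$.

(iii) The first equivalence follows from Lemma~\ref{lem:5only}. The inequality $g'''+\kappa g'\le0$ implies that $-\kappa$ lies between the two sides of \eqref{eq:1aut}. Conversely, such a $\kappa$ gives the inequality on the closure of $\{g'\ne0\}$, and $g'''=g'=0$ elsewhere. The bound follows from Theorem~\ref{th:5}(i) and the perturbation argument in (i).
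\end{proof}

\begin{nota}
Theorem~\ref{th:6} classifies the polynomials $g$ of degree at least $2$ for which the number of limit cycles of \eqref{eq:6} is bounded independently of $p$ and of its period. They are exactly those satisfying the assumption of (i). Indeed, if the degree is odd, then $g(x)=g(y)$ bounds $|x-y|$. This bounds the distance between two periodic solutions, so that (i) gives a global bound. If the degree is even, the only function in \eqref{eq:6list} which can keep its sign is $g''$. If it does, the period map is strictly convex or strictly concave, and there are at most two limit cycles.
\end{nota}

\subsection{The exact threshold for the Suzuki--Kubo equation}
In the mean-field model of Suzuki and Kubo~\cite{sk}, the magnetization $y$ of an Ising ferromagnet in a field $H(t)$, at inverse temperature $\beta$, satisfies
\begin{equation}\label{eq:6sk}
 y'=-y+\tanh\big(\beta\,(y+H(t))\big)\,.
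\end{equation}
For $H=0$ the equation is bistable if and only if $\beta>1$. For a $C^1$ field, the change of variable $x=\beta\,(y+H)$ leads to \eqref{eq:6} with
\[
 g(x)=-x+\beta\tanh x\,,\qquad p=\beta\,(H+H')\,.
\]
Every continuous periodic or quasiperiodic $p$ arises in this way from a $C^1$ field of the same type, with $\n{H}\le\n{p}/\beta$. For $\beta>1$ the law $g$ satisfies \ref{b1}--\ref{b3}, and it is never d-concave.

\begin{coro}
If $1<\beta\le3/2$, then \eqref{eq:6sk} has at most three periodic solutions for every $C^1$ periodic field. If $\beta>3/2$, then periodic fields of uniformly bounded amplitude produce arbitrarily many attractive hyperbolic periodic solutions, and one quasiperiodic field produces infinitely many attractive hyperbolic quasiperiodic solutions.
\end{coro}
\begin{proof}
Put $s:=1/\cosh^2x\in(0,1]$. Then $g'=\beta s-1$ and $g'''=\beta\,(4s-6s^2)$, so that
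\[
 g'''+4\,g'=\tfrac83\big(\beta-\tfrac32\big)-6\beta\big(s-\tfrac23\big)^2\,.
\]
For $\beta\le3/2$ this is nonpositive, and Theorem~\ref{th:6}(iii) applies. Every periodic solution is a limit cycle, because the period map is analytic on $\R$ and is not the identity.

For $\beta>3/2$, at the points with $s=1/\beta$ we have $g'=0$ and $g'''=4-6/\beta>0$. Hence $g'''+\kappa g'\le0$ fails for every $\kappa$, and parts (iii) and (ii) of Theorem~\ref{th:6} complete the proof.
\end{proof}

\end{document}
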